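\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}

\title{The largest modulus of a subtree root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subtree roots of a graph are the zeros of the polynomial that counts its subtrees by order. Jin, Ma and Wang proved that the subtree roots of a tree of order $n$ have modulus at most $1+\sqrt[n-1]{n-1}$, a bound attained only for even $n$. We determine the exact maximum for every $n$, over all connected graphs, and show that only the star attains it. For trees, this was conjectured by Brown and Mol. We also prove that a root with $|z|\ge2$ of a graph with $\tau$ spanning trees satisfies $\tau(|z|-1)^{n-1}\le n-1$, and we find the second extremal graph for even $n\ge6$ and for large odd $n$. For maximum degree at most $\Delta$, we find the unique extremal graph when $n$ is even and $\Delta$ is odd. For every fixed $\Delta\ge3$, we determine the order of the amount by which the largest modulus exceeds $2$.
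\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{subtree} of a graph $G$ is a subgraph, not necessarily induced, that is a tree. If $G$ has order $n$ and has $s_k(G)$ subtrees of order $k$, its \emph{subtree polynomial} is
\[
\Phi_G(z)=\sum_{k=1}^n s_k(G)z^k,
\]
and the zeros of $\Phi_G$ are the \emph{subtree roots} of $G$. Graphs are simple unless stated otherwise.

For trees, this polynomial goes back to the work of Jamison \cite{J83,J84} on the mean subtree order. Chin, Gordon, MacPhee and Vincent \cite{CGMV} considered it for arbitrary graphs. Brown and Mol \cite{BM} showed that the subtree roots of trees have modulus at most $1+\sqrt[3]{3}$. Wagner and Wang \cite{WW} showed that the subtree roots of connected graphs with minimum degree linear in $n$ have modulus $O(1/\ln n)$.

Put $a_n=(n-1)^{1/(n-1)}$. Jin, Ma and Wang \cite{JMW} recently confirmed the following bound, which was proposed in \cite{BM}.

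\begin{theorem}\emph{\cite{JMW}}\label{thm:JMW}
Every subtree root of a tree $T$ of order $n\ge2$ has modulus at most $1+a_n$. This value is attained if and only if $n$ is even and $T\cong K_{1,n-1}$.
\end{theorem}

Since $\Phi_{K_{1,n-1}}(z)=z\bigl((1+z)^{n-1}+n-1\bigr)$, the largest modulus of a subtree root of the star is
\[
R_n=\begin{cases}1+a_n,& n\text{ even},\\[1ex]
\sqrt{1+a_n^2+2a_n\cos\frac{\pi}{n-1}},& n\text{ odd}.\end{cases}
\]
Brown and Mol also made the following sharper conjecture, and checked it for $n\le18$.

\begin{conjecture}\emph{\cite[Section 4]{BM}}\label{conj}
For every $n$, the star is the only tree of order $n$ with a subtree root of maximum modulus.
\end{conjecture}

Theorem \ref{thm:JMW} settles the even case. For odd $n$ the extremal roots of the star are not real, and they lie at distance of order $n^{-2}$ from the circle of Theorem \ref{thm:JMW}. We therefore need an estimate that detects the shape of the tree, and we obtain one from a signed version of the subtree polynomial. Cycles cause a second difficulty, because the product formula used in \cite{BM,JMW} fails. We replace it by inequalities derived from a half-plane property.

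Our main result proves Conjecture \ref{conj} and extends it to all connected graphs.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph of order $n\ge2$. Then every subtree root of $G$ has modulus at most $R_n$. This value is attained if and only if $G\cong K_{1,n-1}$.
\end{theorem}

The next three theorems show how the bound improves away from the star. Let $\tau(G)$ be the number of spanning trees of $G$.

\begin{theorem}\label{thm:tau}
If $z$ is a subtree root of a connected graph $G$ of order $n\ge2$ and $|z|\ge2$, then
\[
\tau(G)\,(|z|-1)^{n-1}\le n-1 .
\]
\end{theorem}

The \emph{double star} $S_{p,q}$ consists of two adjacent vertices carrying $p$ and $q$ leaves. For $n\ge6$, let $\theta_n$ be the unique solution $x>1$ of
\[
x^{n-1}+(x^2-1)(x^{n-4}-1)=n-1 .
\]

\begin{theorem}\label{thm:second}
Let $G\not\cong K_{1,n-1}$ be a connected graph of order $n\ge6$. Then every subtree root of $G$ has modulus at most $1+\theta_n$. This value is attained if and only if $n$ is even and $G\cong S_{2,n-4}$. For all sufficiently large odd $n$, too, $S_{2,n-4}$ is the only such graph with a subtree root of maximum modulus.
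\end{theorem}

For $n>\Delta\ge3$, let $M(n,\Delta)$ be the largest modulus of a subtree root of a connected graph of order $n$ with maximum degree at most $\Delta$. Let $V_{n,\Delta}$ be the tree formed by the first $n$ vertices of the infinite $\Delta$-regular tree in breadth-first order.

\begin{theorem}\label{thm:degree}
Let $n>\Delta\ge3$.
\begin{enumerate}
\item[(1)] If $n$ is even and $\Delta$ is odd, then $M(n,\Delta)$ is attained by $V_{n,\Delta}$, at a negative real root, and by no other graph.
\item[(2)] Fix $\Delta$, and let $D$ be the largest even integer less than $\Delta$. Then, as $n\to\infty$,
\[
M(n,\Delta)=2+\Theta\Bigl(\Bigl(\frac{\ln n}{n}\Bigr)^{1+1/\log_2D}\Bigr).
\]
The same estimate holds if only trees are considered.
\end{enumerate}
\end{theorem}

Section 2 contains the estimates for local subtree polynomials and for the signed polynomial. Section 3 combines them to prove Theorems \ref{thm:tau} and \ref{thm:main}. Theorems \ref{thm:second} and \ref{thm:degree} are proved in Sections 4 and 5, and Section 6 lists the cases that remain open.

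\section{Preliminaries}

Unless stated otherwise,
\[
r=|z|\ge2,\qquad a=r-1,\qquad m=n-1,
\]
and we omit the argument $z$ when no confusion can arise.

A \emph{network} $(G,A)$ is a loopless multigraph $G$ with a nonempty set $A\subseteq V(G)$ and edge weights $y_e$. Edges with both ends in $A$ have complex weights with positive real part, and all other edges have weight $1$. An ordinary graph has all weights equal to $1$. Define
\[
\Phi_{G,A}(z)=\sum_{S}z^{|V(S)|}\prod_{e\in E(S)}y_e,
\]
where $S$ runs over the subtrees containing $A$. We write $A+x$ for $A\cup\{x\}$ and $\Phi_{G,v}$ for the \emph{local subtree polynomial} $\Phi_{G,\{v\}}$. For $x\notin A$,
\begin{equation}\label{eq:split}
\Phi_{G,A}=\Phi_{G,A+x}+\Phi_{G-x,A}.
\end{equation}

Let $u\in A$ and $x\ne u$. Form the network $(G/ux,A')$ by identifying $u$ with $x$ and deleting loops, where $A'$ is the image of $A$. Put $N(u,x)=z\,\Phi_{G/ux,A'}$. If $G^y$ is obtained from $G$ by adding a new edge $ux$ of weight $y$, then
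\begin{equation}\label{eq:new}
\Phi_{G^y,A+x}=\Phi_{G,A+x}+yN(u,x).
\end{equation}

The first lemma starts from the classical half-plane property of the spanning tree polynomial; see \cite{COSW}.

\begin{lemma}\label{lem:half}
Let $(G,A)$ be a network.
\begin{enumerate}
\item[(1)] If $A$ lies in one component of $G$, then $\Phi_{G,A}\ne0$.
\item[(2)] If $u,x\in A$ are distinct and $A$ lies in one component of $G+ux$, then $N(u,x)\ne0$ and $\re\bigl(\Phi_{G,A}/N(u,x)\bigr)\ge0$.
\item[(3)] If an edge $e$ has weight $1$ and an end in $A$, then $|\Phi_{G-e,A}|\le|\Phi_{G,A}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k=|V(G)\setminus A|$. In (3) we may assume that $A$ lies in one component of $G$, as otherwise both sides vanish.

Suppose that $A$ lies in one component and that $e=ux$ is an edge with $u\in A$ and $x\notin A$. Let $N=N(u,x)$. By the induction hypothesis (2) for $(G-e,A+x)$, we have $N\ne0$ and $\re(\Phi_{G-e,A+x}/N)\ge0$. Deleting from $G/ux$ the edges that were incident with $x$ leaves $G-x$. These edges have weight $1$ and an end in $A'$, so the induction hypothesis (3) gives $|\Phi_{G-x,A}|\le|N|/r$. By \eqref{eq:split}, the ratio $\rho=\Phi_{G-e,A}/N$ satisfies $\re\rho\ge-1/2$. Hence $1+\rho\ne0$ and $|1+\rho|\ge|\rho|$. Since $\Phi_{G,A}=(1+\rho)N$, this proves (1), and also (3) for $e$.

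If no such edge exists, then $G[A]$ is a component of $G$. By the matrix-tree theorem, $\Phi_{G,A}=z^{|A|}\det Q$, where $Q$ is a reduced weighted Laplacian of $G[A]$. For a nonzero vector $\xi$, extended by zero to the omitted vertex,
\[
\re(\xi^*Q\xi)=\sum_{e=ux}\re(y_e)\,|\xi_u-\xi_x|^2>0 .
\]
Thus $\det Q\neq0$, and (1) holds for all networks with this value of $k$.

In the situation of (2), apply (1) to $G/ux$ and to $G^y$. This gives $N(u,x)\ne0$ and $\Phi_{G,A}+yN(u,x)\ne0$ whenever $\re y>0$, which proves (2). Finally, (3) for an edge $e$ with both ends in $A$ follows from (2) for $G-e$ and \eqref{eq:new}.
\end{proof}

Let $G$ be a graph, let $x\notin A$, and let $w$ be a neighbor of $x$. Deleting all edges at $x$ except $xw$, we obtain from Lemma \ref{lem:half}(3) that
\begin{equation}\label{eq:pend}
|\Phi_{G,A+x}|\ge r\,|\Phi_{G-x,A+w}|.
\end{equation}
The next two lemmas show that a cycle gains a factor of $2$ in this estimate.

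\begin{lemma}\label{lem:alpha}
Let $H$ be a graph, let $p\in A$ and $x\notin A$, and suppose that $A+x$ lies in one component. Put $N=N(p,x)$, $C=\Phi_{H,A+x}/N$ and $\alpha=\Phi_{H-x,A}/N$. Then
\begin{equation}\label{eq:alpha}
|\alpha|\le|C|\qquad\text{and}\qquad 2|\alpha||C|\le\re C .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:half}, $N\ne0$, $C\neq0$ and $\re C\ge0$. Let $x=x_0,x_1,\dots,x_k$ be a shortest path from $x$ to $A$, and let $H_j=H-\{x_0,\dots,x_{j-1}\}$. Repeated use of \eqref{eq:split} and \eqref{eq:pend} gives
\[
|\Phi_{H-x,A}|=\Bigl|\sum_{j=1}^k\Phi_{H_j,A+x_j}\Bigr|\le\sum_{j=1}^k r^{-j}|\Phi_{H,A+x}|\le|\Phi_{H,A+x}|.
\]
This is the first inequality.

Next add an edge $px$ of weight $y$ with $\re y>0$, and then delete all the original edges at $x$. By \eqref{eq:new} and Lemma \ref{lem:half}(3), $|C+y|\ge r|y||\alpha|$. Taking $s=1/y$ and using continuity, we get $|1+sC|\ge2|\alpha|$ whenever $\re s\ge0$. For $s=\mathrm i\im C/|C|^2$ the left-hand side equals $\re C/|C|$.
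\end{proof}

\begin{lemma}\label{lem:gain}
Let $u$ be a vertex of a graph $G$, and let $p,x$ be distinct neighbors of $u$ in the same component of $H=G-u$.
\begin{enumerate}
\item[(1)] If $p\in A\subseteq V(H)$, then $|\Phi_{G,A+u}|\ge2r|\Phi_{H,A}|$.
\item[(2)] $|\Phi_{G,u}|\ge r\bigl(2\min\{|\Phi_{H,p}|,|\Phi_{H,x}|\}-1\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:half}(3), we may assume that $u$ has degree $2$.

(1) We may assume that $A$ lies in one component of $H$. Define $N$, $C$ and $\alpha$ as in Lemma \ref{lem:alpha}, with $\alpha=0$ if $x\in A$. In that case \eqref{eq:alpha} holds by Lemma \ref{lem:half}(2). We have $\Phi_{H,A}=N(C+\alpha)$. Sorting subtrees by the edges they use at $u$ gives
\[
\Phi_{G,A+u}=z(\Phi_{H,A}+\Phi_{H,A+x}+N)=zN(1+2C+\alpha).
\]
By \eqref{eq:alpha},
\begin{align*}
|1+2C+\alpha|^2-4|C+\alpha|^2&=|1+\alpha|^2+4\re C-4\re(C\bar\alpha)-4|\alpha|^2\\
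&\ge4\re C-8|\alpha||C|\ge0 .
\end{align*}

(2) Let $N=N(p,x)$ for the network $(H,\{p\})$. Then $\Phi_{G,u}=z(1+\Phi_{H,p}+\Phi_{H,x}+N)$. Write $\Phi_{H,p}=N(C+\alpha)$ and $\Phi_{H,x}=N(C+\beta)$, where $C=\Phi_{H,\{p,x\}}/N$. By symmetry, both $\alpha$ and $\beta$ satisfy \eqref{eq:alpha}, so $2|\alpha|^2\le\re C$ and $2|\beta|^2\le\re C$. Therefore
\begin{multline*}
|1+2C+\alpha+\beta|^2-2|C+\alpha|^2-2|C+\beta|^2\\
=|1+\alpha+\beta|^2+4\re C-2|\alpha|^2-2|\beta|^2\ge0 .
\end{multline*}
Thus $|\Phi_{H,p}+\Phi_{H,x}+N|\ge2\min\{|\Phi_{H,p}|,|\Phi_{H,x}|\}$, and (2) follows.
\end{proof}

For trees, the following bound is due to Brown and Mol \cite[Lemma 2.1]{BM}.

\begin{lemma}\label{lem:local}
Let $G$ be a connected graph of order $n$ with $k$ bridges. For every vertex $v$,
\[
|\Phi_{G,v}|\ge\tau(G)\,r\,a^{k}\bigl(a+\tfrac12\bigr)^{m-k}\ge2 .
\]
\end{lemma}

\begin{proof}
Order the vertices as $v=v_1,\dots,v_n$ so that each $v_i$ with $i\ge2$ has an earlier neighbor $p_i$. Put $A_i=\{v_1,\dots,v_i\}$. By \eqref{eq:split} and \eqref{eq:pend},
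\[
|\Phi_{G,A_{i-1}}|\ge|\Phi_{G,A_i}|-|\Phi_{G-v_i,A_{i-1}}|\ge(1-1/r)|\Phi_{G,A_i}|.
\]
If $v_ip_i$ is not a bridge, Lemma \ref{lem:gain}(1) improves the factor to $1-1/(2r)$. The edges $v_ip_i$ form a spanning tree, so exactly $k$ of them are bridges. It remains to note that $\Phi_{G,A_n}=\tau(G)z^n$.
\end{proof}

We now introduce the signed polynomial. For a subtree $S$ of a tree $T$, let $\partial S$ be the set of edges with exactly one end in $S$. Define
\[
\Psi_T(r)=\sum_S(-1)^{|\partial S|}r^{|V(S)|},
\]
and let $\ell_{T,v}(r)$ be the same sum restricted to the subtrees containing $v$. If all degrees of $T$ are odd, then $|\partial S|\equiv|V(S)|\pmod 2$, and so
\begin{equation}\label{eq:odd}
\Psi_T(r)=\Phi_T(-r).
\end{equation}
Let $T_1,\dots,T_d$ be the components of $T-v$, let $u_i$ be the neighbor of $v$ in $T_i$, and put $\ell_i=\ell_{T_i,u_i}$. Then
\begin{equation}\label{eq:rec}
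\ell_{T,v}=r\prod_{i=1}^d(\ell_i-1),\qquad
\Psi_T=\ell_{T,v}+\sum_{i=1}^d(\Psi_{T_i}-2\ell_i).
\end{equation}
For a tree of order $n$, induction gives
\begin{equation}\label{eq:basic}
\ell_{T,v}\ge ra^{m},\qquad\Psi_T(r)\ge\Psi_T(2)=4-2n .
\end{equation}
The first inequality uses $ra^{j-1}-1\ge a^j$. The second uses $\ell_{T,v}\ge2+2\sum_i(\ell_i-2)$, which is an equality at $r=2$.

For an edge $e$ of $T$, let $p_e$ and $q_e$ be the numbers of edges in the two components of $T-e$, so that $p_e+q_e=m-1$. Call $e$ \emph{inner} if $p_e,q_e\ge1$. The operation in the next proof is a special case of the generalized tree shift of Csikv\'ari \cite{Cs}.

\begin{lemma}\label{lem:shift}
For every tree $T$ of order $n$,
\[
\frac{\Psi_T(r)}{r}\ge a^m-m+\sum_{e\in E(T)}(a^{p_e}-1)(a^{q_e}-1).
\]
\end{lemma}

\begin{proof}
We use induction on the number of inner edges. If there are none, then $T$ is a star and equality holds.

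Let $e=uv$ be inner, and let $X\ni u$ and $Y\ni v$ be the components of $T-e$. Put $\ell=\ell_{X,u}$ and $\ell'=\ell_{Y,v}$. Form $T'$ by contracting $e$ and attaching a new leaf to the resulting vertex. Then
\begin{align*}
\Psi_T&=(\Psi_X-2\ell)+(\Psi_Y-2\ell')+\ell\ell',\\
\Psi_{T'}&=(\Psi_X-\ell)+(\Psi_Y-\ell')-r+\ell\ell'(r-1)/r .
\end{align*}
By \eqref{eq:basic},
\[
\Psi_T-\Psi_{T'}=(\ell-r)(\ell'-r)/r\ge r(a^{p_e}-1)(a^{q_e}-1).
\]
Every other edge $f$ has the same pair $\{p_f,q_f\}$ in $T'$ as in $T$, so the induction hypothesis completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

As in \cite{BM,JMW}, we compare the two terms of $\Phi_G=\Phi_{G,v}+\Phi_{G-v}$, but we estimate their difference rather than their ratio.

Let $G$ be connected, and let $H_1,\dots,H_d$ be the components of $G-v$. Choose a neighbor $u_i$ of $v$ in each $H_i$, and put $L_i=\Phi_{H_i,u_i}$. Joining $v$ to each $u_i$ and continuing recursively in $(H_i,u_i)$ produces a spanning tree rooted at $v$, which we call a \emph{search tree}. By Lemma \ref{lem:half}(3),
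\begin{equation}\label{eq:prod}
|\Phi_{G,v}|\ge r\prod_{i=1}^d|1+L_i|\ge r\prod_{i=1}^d(|L_i|-1).
\end{equation}
Suppose that $v$ lies on a cycle. The polynomial $\Phi_{G,v}/z$ is the product of the corresponding polynomials of the graphs $G[V(H_i)+v]$. Hence Lemma \ref{lem:gain}(2) lets us choose $H_1$ and $u_1$ so that
\begin{equation}\label{eq:prod2}
|\Phi_{G,v}|\ge r(2|L_1|-1)\prod_{i=2}^d(|L_i|-1).
\end{equation}

\begin{lemma}\label{lem:comp}
Let $T$ be a search tree of a connected graph $G$, rooted at $v$. Then $|\Phi_{G,v}|\ge\ell_{T,v}(r)$ and
\[
|\Phi_G|\ge|\Phi_{G,v}|-|\Phi_{G-v}|\ge\Psi_T(r).
\]
If $G$ is not a tree, then $|\Phi_G|>\Psi_T(r)$ for some search tree $T$.
\end{lemma}

\begin{proof}
We use induction on $n$; the case $n=1$ is clear. The induction hypothesis gives $|L_i|\ge\ell_i\ge2$ and $|\Phi_{H_i}|\le2|L_i|-\Psi_{T_i}$. So \eqref{eq:prod} yields $|\Phi_{G,v}|\ge\ell_{T,v}$ and
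\[
|\Phi_{G,v}|-|\Phi_{G-v}|\ge r\prod_i(|L_i|-1)-2\sum_i|L_i|+\sum_i\Psi_{T_i}.
\]
Since $r\ge2$, the right-hand side is nondecreasing in each $|L_i|$ on $[2,\infty)$. Replacing $|L_i|$ by $\ell_i$ gives $\Psi_T(r)$, by \eqref{eq:rec}. If $G$ has a cycle, take $v$ on it and use \eqref{eq:prod2} to make the inequality strict.
\end{proof}

By Lemma \ref{lem:comp} and \eqref{eq:basic}, every connected graph $G$ of order $n$ satisfies
\begin{equation}\label{eq:upper}
|\Phi_G|\le2|\Phi_{G,v}|+2n-4 .
\end{equation}
By Lemmas \ref{lem:comp} and \ref{lem:shift}, every subtree root with $r\ge2$ of a tree $T$ satisfies
\begin{equation}\label{eq:treeroot}
a^m+\sum_{e\in E(T)}(a^{p_e}-1)(a^{q_e}-1)\le m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tau}]
For trees the result follows from \eqref{eq:treeroot}. Otherwise let $v$ lie on a cycle. By \eqref{eq:prod2},
\[
\frac{|\Phi_{G,v}|}{r}\ge1+2\prod_i(|L_i|-1)\ge3+2\sum_i(|L_i|-2).
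\]
Applying \eqref{eq:upper} to each $H_i$ gives $|\Phi_{G-v}|\le2\sum_i(|L_i|-2)+2m$. Hence, for every $z$ with $r\ge2$,
\begin{equation}\label{eq:cyc}
|\Phi_G|\ge\frac ar\,|\Phi_{G,v}|-(2m-3).
\end{equation}
The number $k$ of bridges satisfies $m-k\ge2$, and $(a+\frac12)^2\ge\frac94a$ for $a\ge1$. Thus Lemma \ref{lem:local} shows that at a root
\[
\tfrac94\,\tau(G)a^m\le\tau(G)\,a^{m-1}\bigl(a+\tfrac12\bigr)^2\le2m-3 .
\]
In particular, $\tau(G)a^m<m$.
\end{proof}

A connected graph with a cycle has at least three spanning trees. So its roots with $r\ge2$ satisfy
\begin{equation}\label{eq:cycroot}
a^m\le\frac{8m-12}{27}.
\end{equation}

Two kinds of trees need estimates that use the argument of $z$.

\begin{lemma}\label{lem:P2}
Let $T$ be a tree of order $n$ with an edge $e$ such that $1\in\{p_e,q_e\}$. Then
\[
\frac{|\Phi_T|}{r}\ge\frac{\sqrt3}{2}(a+2)a^{m-1}-a-m .
\]
\end{lemma}

\begin{proof}
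The tree $T$ arises from a tree $T'$ of order $n-2$ by attaching a path with two edges at a vertex $u$. With $W=1+z+z^2$,
\[
\Phi_T=W\Phi_{T',u}+\Phi_{T'-u}+z(z+2).
\]
We have $|W|^2=\bigl(2\re z+\frac{1+r^2}2\bigr)^2+\frac34(r^2-1)^2$, so $|W|\ge\mu:=\frac{\sqrt3}2(r^2-1)>1$. Also $z+2=1+(W-1)/z$, so $|z+2|\le1+(|W|+1)/r$. Lemmas \ref{lem:comp} and \ref{lem:shift} and \eqref{eq:basic}, applied to $T'$, give
\begin{align*}
\frac{|\Phi_T|}{r}&\ge(|W|-1)a^{m-2}+\bigl(a^{m-2}-(m-2)\bigr)-1-\frac{|W|+1}{r}\\
&\ge\mu a^{m-2}-\frac{\mu+1}{r}-(m-1).
\end{align*}
The lemma follows, since $\mu+1\le r^2$ and $\mu=\frac{\sqrt3}2a(a+2)$.
\end{proof}

Let $H_7$ be the tree obtained from a path of order $3$ by attaching two leaves to each end. Put $t=-1-z$. If $p$ is odd, $q$ is even and $p+q=m-1$, a direct count gives
\begin{align}
\Phi_{S_{p,q}}(z)/z&=t^{m-1}(1+t)-t^p+t^q+m-1,\label{eq:ds}\\
\Phi_{H_7}(z)/z&=\bigl(t^2(1+t)-1\bigr)^2+2t^2+4=t^6+2t^5+t^4-2t^3+5.\label{eq:H7}
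\end{align}

\begin{lemma}\label{lem:small}
Let $T$ be $H_7$ or a double star $S_{p,q}$ with $p,q\ge2$ of order $n\in\{7,9,11\}$. Then $T$ has no subtree root with $r\ge R_n$.
\end{lemma}

\begin{proof}
For $m=6,8,10$ we have $r\ge R_n>2.269,\ 2.253,\ 2.231$, respectively. By conjugation, assume that $t=se^{\mathrm i\varphi}$ with $0\le\varphi\le\pi$. Then $s\ge r-1>1.23$. Put $\varphi_0=\pi/(m+1)$. For double stars, take $p$ odd and $q\in\{2,4,6\}$.

Suppose first that $\varphi\ge\varphi_0$. From $r^2=1+s^2+2s\cos\varphi$ we get
\[
s\ge\sqrt{r^2-\sin^2\varphi_0}-\cos\varphi_0>1.326,\ 1.28,\ 1.25,
\]
respectively. The modulus of \eqref{eq:ds} is at least
\begin{equation}\label{eq:dsmod}
rs^{m-1}-s^{m-3}-s^2-(m-1).
\end{equation}
This is strictly increasing in $r\ge2$ and $s\ge1$, and at the stated lower bounds it exceeds $0.2$, $0.6$ and $1.2$. Likewise, the modulus of \eqref{eq:H7} is at least $(rs^2-1)^2-2s^2-4>1.4$.

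If $\varphi=0$, then $t>1$, and \eqref{eq:ds} and \eqref{eq:H7} are positive.

Finally, let $0<\varphi<\varphi_0$. Since $x\cot x$ decreases on $(0,\pi)$, the ratio $\sin k\varphi/\sin j\varphi$ is nonincreasing on $(0,\varphi_0]$ for $1\le j\le k\le m$. Therefore
\[
\frac{\im(t^m+t^{m-1})}{\im t^p}\ge\frac{s^{q+1}\sin\varphi_0+s^q\sin2\varphi_0}{\sin(q+2)\varphi_0}\ge\frac{s^q(s+2)}{q+2}>1 .
\]
Here we used $\sin\varphi_0\ge\frac12\sin2\varphi_0$ and $\sin(q+2)\varphi_0\le\frac{q+2}2\sin2\varphi_0$. As $\im t^q>0$, the imaginary part of \eqref{eq:ds} is positive. For $H_7$, the same monotonicity gives $\sin5\varphi\ge0.8\sin3\varphi$ and $\sin4\varphi\ge\sin3\varphi$. So \eqref{eq:H7} also has positive imaginary part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\le3$ the only connected graph other than a star is $K_3$. Its nonzero subtree roots have modulus $1<R_3$. Let $n\ge4$, and suppose that a connected graph $G$ other than the star has a subtree root with $r\ge R_n$.

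If $n$ is even, then $a^m\ge m$. This contradicts \eqref{eq:cycroot} if $G$ has a cycle. It contradicts \eqref{eq:treeroot} if $G$ is a tree, because $G$ has an inner edge.

Now let $n$ be odd, and put $b=R_n-1\le a_n$. We have
\[
R_n=|1+a_ne^{\mathrm i\pi/m}|\ge(1+a_n)\cos\frac{\pi}{2m}\ge1+a_n\Bigl(1-\frac{\pi^2}{4m^2}\Bigr).
\]
By Bernoulli's inequality,
\begin{equation}\label{eq:b}
a^m\ge b^m\ge m-\frac{\pi^2}4>m-\frac52 .
\end{equation}
In particular $r>2$, and \eqref{eq:cycroot} shows that $G$ is a tree.

Suppose that Lemma \ref{lem:P2} applies to $G$. Its lower bound increases with $a$, so it suffices to show that this bound is positive at $b$. For $m=4$ we have $b=\sqrt5-1$, and the bound is $\frac{\sqrt3}2(24-8\sqrt5)-3-\sqrt5>0.05$. For $m\ge6$ we have $b<1.35$, and \eqref{eq:b} gives
\[
\frac{\sqrt3}2\Bigl(1+\frac2b\Bigr)b^m-b-m>2.14\Bigl(m-\frac52\Bigr)-1.35-m>0 .
\]

Hence every inner edge has $p_e,q_e\ge2$, and so $m\ge6$. By convexity, each inner edge contributes at least
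\[
g(a)=(a^2-1)(a^{m-3}-1)
\]
to \eqref{eq:treeroot}. If $G$ has $j\ge1$ inner edges, it follows that
\begin{equation}\label{eq:j}
b^m+j\,g(b)\le m .
\end{equation}
For $m\ge16$ we have $b^2\le\sqrt2$, so $b^{m-2}-b>(m-\frac52)/\sqrt2-1.2>m/2$. Thus
\[
g(b)=(b-b^{-1})(b^{m-2}-b)>m\ln b>\ln13.5>\tfrac52,
\]
contrary to \eqref{eq:b} and \eqref{eq:j}. For $8\le m\le14$, the formula for $R_n$ gives the following lower bounds.
\[
\begin{array}{c|cccc}
m&8&10&12&14\\\hline
b&1.253&1.231&1.211&1.193\\
b^m&6.07&7.99&9.94&11.82\\
g(b)&1.19&1.69&2.14&2.52
\end{array}
\]
So \eqref{eq:j} fails for $m=12,14$, and it forces $j=1$ for $m=8,10$. A tree with $j=1$ is a double star.

It remains to consider $m=6$ and $j\ge2$. The inner edges then form a tree of order at least $3$, and each leaf of this tree carries at least two leaves of $G$. Hence $G\cong H_7$. All the remaining trees are excluded by Lemma \ref{lem:small}, and the proof is complete.
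\end{proof}

\section{The second largest modulus}

\begin{proof}[Proof of Theorem \ref{thm:second}]
With $g$ as above, put $\psi(a)=a^m+g(a)-m$. This function is strictly increasing on $[1,\infty)$ and vanishes at $\theta_n$. Suppose that $G$ has a root with $a\ge\theta_n$. Then $\psi(a)\ge0$, and $a\le a_n<2$ by Theorem \ref{thm:tau}.

Since $\psi(a)<2a^m-m$, inequality \eqref{eq:cycroot} shows that $G$ is a tree. The lower bound in Lemma \ref{lem:P2} exceeds $\psi(a)$ by
\[
a^{m-3}\Bigl(1+a^2\Bigl(\sqrt3-1-\Bigl(1-\tfrac{\sqrt3}2\Bigr)a\Bigr)\Bigr)+a^2-a-1>0 .
\]
Hence every inner edge has $p_e,q_e\ge2$. It contributes at least $g(a)$ to \eqref{eq:treeroot}, and strictly more if $p_e,q_e\ge3$. Therefore $a=\theta_n$ and $G\cong S_{2,n-4}$.

If $n$ is even, all degrees of this tree are odd, and $\Phi_G(-r)=\Psi_G(r)=r\psi(a)$. So $-1-\theta_n$ is a root. If $n$ is odd, put $t=-1-z$ and $s=|t|\ge a$. The bound \eqref{eq:dsmod} equals $\psi(a)=0$ at $s=a$ and increases strictly with $s$. So $s=a$, which means that $t=a>1$. But then \eqref{eq:ds} is positive, a contradiction. This proves the bound and its equality case.

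Now let $n\to\infty$ through odd integers. By \eqref{eq:ds},
\[
\Phi_{S_{2,n-4}}(z)/z=t^m+m+(t^{m-3}+1)(t^2-1).
\]
Put $t=\exp\bigl((\ln m+\mathrm i\pi)/m+\zeta/m^2\bigr)$. Uniformly for $|\zeta|\le3\ln m$, the right-hand side is $-\zeta-2\ln m-2\pi\mathrm i+o(1)$. By Rouch\'e's theorem it has a zero with $\zeta=-2\ln m+O(1)$. At this zero $\arg t=O(1/m)$, so $a=|1+t|-1=|t|(1+O(m^{-2}))$ and
\[
a^m=m-2\ln m+O(1).
\]

Suppose that another connected graph, not a star, has a root of at least this modulus. Then $a^m\sim m$ and $a-1\sim(\ln m)/m$ for that root. By \eqref{eq:cycroot} and Lemma \ref{lem:P2}, the graph is a tree whose inner edges all have $p_e,q_e\ge2$. It has either two inner edges or one with $p_e,q_e\ge3$. So the sum in \eqref{eq:treeroot} is at least
\[
\min\{2g(a),\,(a^3-1)(a^{m-4}-1)\}=(3+o(1))\ln m .
\]
This contradicts $a^m\ge m-2\ln m-O(1)$.
\end{proof}

\section{Bounded degree and sharpness results}

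We first minimize the signed polynomial. The exchange argument is of the kind used to maximize the number of subtrees in \cite{KW}; see \cite{ARW} for a general treatment.

\begin{lemma}\label{lem:greedy}
Let $r>2$. Among the trees of order $n$ with maximum degree at most $\Delta$, the tree $V_{n,\Delta}$ is the unique minimizer of $\Psi_T(r)$.
\end{lemma}

\begin{proof}
The \emph{value} of a tree $B$ rooted at $w$ is $\ell_{B,w}(r)-1$. By \eqref{eq:rec} it equals $rP-1$, where $P$ is the product of the values of the branches at $w$. So it is larger than $P$ and larger than $1$.

Let $T$ be a minimizer, and let $u\ne v$ be vertices. List the values of the branches at $u$ that avoid the $u$--$v$ path, and pad the list with $1$'s to length $\Delta-1$. Do the same at $v$, and let $P$ and $Q$ be the products of the two lists. Any redistribution of the entries into two lists of length $\Delta-1$ gives another admissible tree and preserves $PQ$.

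A subtree containing exactly one of $u,v$ has exactly one boundary edge on the path. Hence
\[
\Psi_T=\kappa_0+\kappa_1PQ-\kappa_2P-\kappa_3Q,
\]
where the $\kappa_i$ do not depend on the redistribution and $\kappa_2,\kappa_3>0$. For fixed $PQ$ this is strictly concave in $P$. So one of the two lists consists of the $\Delta-1$ largest entries, and consequently
\begin{equation}\label{eq:exch}
P\ge Q\ \Longrightarrow\ \text{every entry at $u$ is at least every entry at $v$}.
\end{equation}

Orient each edge of $T$ toward the side of larger value, breaking ties arbitrarily, and root $T$ at a sink $c$. For $v\ne c$, let $\mu(v)$ be the value of the branch rooted at $v$. Let $K(v)$ list the values of the children of $v$, padded with $1$'s to length $\Delta-1$, or to length $\Delta$ if $v=c$. Number the vertices so that $v_1=c$ and $\mu(v_2)\ge\dots\ge\mu(v_n)$. Ancestors then precede their descendants.

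We claim that for $i<j$, every entry of $K(v_i)$ is at least every entry of $K(v_j)$. Take $u=v_i$ and $v=v_j$. If $u$ is not an ancestor of $v$, the claim is \eqref{eq:exch}. Otherwise, let $cw$ be the first edge on the path from $c$ to $v$. The side of this edge containing $c$ has value at least $\mu(w)\ge\mu(v)$. If $u=c$, this gives $P\ge Q$. If $u\ne c$, the branch at $u$ containing $c$ has value at least $\mu(v)>Q$, so again $P\ge Q$. Now \eqref{eq:exch} covers all entries of $K(u)$ except the one on the path to $v$, and that entry is at least $\mu(v)>Q$. This proves the claim.

Sorting each list and concatenating $K(v_1),K(v_2),\dots$ therefore gives the sequence $\mu(v_2),\dots,\mu(v_n),1,1,\dots$. Number the vertices of $V_{n,\Delta}$ in breadth-first order. Then the children of $v_i$ have the same values as the vertices $v_j$ for which $j$ is a child of $i$ in $V_{n,\Delta}$.

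Moreover, $\mu(u)=\mu(v)$ implies $K(u)=K(v)$ by \eqref{eq:exch}. By induction on their order, branches of equal value are thus isomorphic. Downward induction on $i$ now shows that the branch of $T$ at $v_i$ is isomorphic to the branch of $V_{n,\Delta}$ at $i$. Hence $T\cong V_{n,\Delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}(1)]
Put $V=V_{n,\Delta}$. The polynomial $\Psi_V$ is monic and $\Psi_V(2)<0$, so its largest real zero $\rho$ exceeds $2$. Let $G$ be connected, of order $n$ and with maximum degree at most $\Delta$. For $r\ge\rho$, Lemmas \ref{lem:comp} and \ref{lem:greedy} give
\[
|\Phi_G(z)|\ge\Psi_V(r)\ge0 .
\]
The first inequality is strict if $G\not\cong V$, and the second is strict if $r>\rho$. Thus $M(n,\Delta)\le\rho$, and only $V$ can attain $\rho$.

At most one vertex of $V$ has degree outside $\{1,\Delta\}$. If $n$ is even and $\Delta$ is odd, then all degrees are odd, because their sum is even. By \eqref{eq:odd}, $\Phi_V(-\rho)=0$.
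\end{proof}

For part (2), put
\[
\gamma=\frac{\ln D}{\ln(2D)},\qquad\varepsilon_n=\Bigl(\frac{\ln n}{n}\Bigr)^{1/\gamma},
\]
so that $1/\gamma=1+1/\log_2D$. Constants below may depend on $\Delta$.

\begin{lemma}\label{lem:growth}
There is a constant $c>0$ with the following property. If $H$ is a connected graph of order $k$ with maximum degree at most $\Delta$, and $r=2+\varepsilon$ with $0<\varepsilon\le1$, then $|\Phi_{H,v}|\ge c\exp(ck\varepsilon^\gamma)$ for every vertex $v$.
\end{lemma}

\begin{proof}
Take a search tree rooted at $v$. Let $H_w$ be the subgraph induced by $w$ and its descendants. Put $L_w=\Phi_{H_w,w}$ and $\lambda_w=\ln|1+L_w|\ge0$, and let $\sigma_w$ be the sum of $\lambda_y$ over the children $y$ of $w$. By \eqref{eq:prod},
\begin{equation}\label{eq:lambda}
e^{\lambda_w}\ge re^{\sigma_w}-1,\qquad\text{so}\qquad\lambda_w-\sigma_w\ge\ln(2-e^{-\sigma_w})\ge0 .
\end{equation}
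Fix a small $\eta\in(0,\ln2)$, and call $w$ \emph{light} if $\lambda_w\le\eta$. Descendants of light vertices are light.

Let $w$ be light, with $j$ children. Then $2\le|L_w|<3$, so $H_w$ is a tree by Lemma \ref{lem:local}, and $L_w=z\prod_y(1+L_y)$. Also
\[
|L_w+2|^2=2|1+L_w|^2+2-|L_w|^2\le2e^{2\eta}-2 .
\]
The same estimate holds for the children of $w$, and for a leaf of the search tree in $H_w$, whose local polynomial is $z$. Hence $L_w$ is within $O(\sqrt\eta)$ of both $-2$ and $-2(-1)^j$. If $\eta$ is small enough in terms of $\Delta$, then $j$ is even. So a light vertex $w\ne v$ has at most $D$ children.

Let $w\ne v$ be light, and let $H_w$ have order $N\ge2$. By \eqref{eq:lambda}, the numbers $E_x=e^{\lambda_x}-1$ satisfy $E_x\ge\varepsilon+2\sum_yE_y$, where $y$ runs over the children of $x$. So a vertex at depth $i$ in $H_w$ contributes at least $2^i\varepsilon$ to $E_w$. Choose $i$ with $D^i\le N/2<D^{i+1}$. At least $N/2$ vertices have depth at least $i$, and therefore
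\[
1\ge E_w\ge\varepsilon\,2^i\,\frac N2\ge\frac\varepsilon2\Bigl(\frac N2\Bigr)^{1/\gamma}.
\]
Thus $N\le4\varepsilon^{-\gamma}$, which also holds for $N=1$. If exactly $K$ vertices are not light, it follows that $k\le5\Delta(K+1)\varepsilon^{-\gamma}$.

By \eqref{eq:lambda}, each of these $K$ vertices satisfies
\[
\lambda_w-\sigma_w\ge\eta':=\min\{\eta/2,\ \ln(2-e^{-\eta/2})\}>0 .
\]
Hence $\lambda_v=\sum_w(\lambda_w-\sigma_w)\ge\eta'K$. Since $|L_v|\ge\frac23e^{\lambda_v}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:constr}
There are a constant $C$ and, for every $n$, a tree $T_n$ of order $n$ with maximum degree at most $\Delta$ such that
\[
|\Phi_{T_n}(z)+2n|\le C\exp(4D^2n\varepsilon^\gamma)
\]
for all complex $z$ with $0<\varepsilon=|z+2|\le1$.
\end{lemma}

\begin{proof}
For odd $n$, let $T_n$ consist of the first $n$ vertices of the infinite rooted $D$-ary tree in breadth-first order, and let $v$ be its root. Every vertex has an even number of children, and the height $h$ satisfies $D^h\le Dn$. Let $L_w$ be the local polynomial of the branch at $w$, so that $\Phi_{T_n}=\sum_wL_w$. Taking products over the children $y$ of $w$, we have
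\[
-(L_w+2)=\bigl(2-(z+2)\bigr)\prod_y\bigl(1-(L_y+2)\bigr)-2 .
\]
Define $E_w=(2+\varepsilon)\prod_y(1+E_y)-2$ recursively. Expanding the product shows that $|L_w+2|\le E_w$. Since $E_w\ge2\sum_yE_y$, we get $|\Phi_{T_n}+2n|\le\sum_wE_w\le2E_v$.

Let $\Lambda_j$ be the largest value of $\ln(1+E_w)$ over the branches of height at most $j$. For $\sigma\ge0$ we have $(2+\varepsilon)e^\sigma-1\le\min\{e^{2\sigma+\varepsilon},3e^\sigma\}$. Thus $\Lambda_0\le\varepsilon$ and $\Lambda_j\le\varepsilon+2D\Lambda_{j-1}$, and hence
\[
\Lambda_j\le2\varepsilon(2D)^j .
\]
The same inequality gives $\Lambda_j+2\le D(\Lambda_{j-1}+2)$. Take the largest $j$ with $(2D)^j\le1/\varepsilon$. Then $\Lambda_j\le2$ and $D^{-j}<D\varepsilon^\gamma$, so
\[
\Lambda_h\le\max\{2,4D^{h-j}\}\le2+4D^2n\varepsilon^\gamma .
\]
This proves the lemma for odd $n$.

For even $n$, attach a leaf to the root of $T_{n-1}$. The maximum degree is at most $D+1\le\Delta$. The subtree polynomial changes by $z(1+L_v)$, which has modulus at most $3(3+E_v)$.
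\end{proof}

The last step below is a normal-family argument of the type used for chromatic roots by Sokal \cite{So}.

\begin{proof}[Proof of Theorem \ref{thm:degree}(2)]
Let $G$ be connected, of order $n$ and with maximum degree at most $\Delta$. If $G$ has a cycle through $v$, then \eqref{eq:cyc} gives $|\Phi_G|\ge\frac12|\Phi_{G,v}|-2n$.

If $G$ is a tree, take the edge joining a centroid to its largest branch. Both sides of this edge have order at least $(n-1)/\Delta$. Let $L$ and $L'$ be their local polynomials at the ends of the edge. The subtrees containing the edge contribute $LL'$, so \eqref{eq:upper} gives
\[
|\Phi_G|\ge(|L|-2)(|L'|-2)-2n .
\]
In both cases, Lemma \ref{lem:growth} yields a constant $C_1>0$ such that, for large $n$,
\begin{equation}\label{eq:big}
|\Phi_G(z)|\ge n^2\qquad\text{whenever } 2+C_1\varepsilon_n\le|z|\le3 .
\end{equation}
All roots have modulus less than $3$ by Theorem \ref{thm:main}. Hence $M(n,\Delta)\le2+C_1\varepsilon_n$.

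For the lower bound, choose $c_0\in(0,C_1)$ with $4D^2(2c_0)^\gamma\le\frac12$. Put
\[
f_n(\zeta)=\Phi_{T_n}(-2-\varepsilon_n\zeta),\qquad
U=\{\zeta: c_0<\re\zeta<C_1+1,\ |\im\zeta|<1\}.
\]
For large $n$, Lemma \ref{lem:constr} gives $|f_n(\zeta)+2n|\le Cn^{4D^2|\zeta|^\gamma}$ on $U$.

Suppose that $f_n$ has no zero in $U$ for infinitely many $n$. For these $n$, the functions $u_n=\ln|f_n|/\ln n$ are harmonic on $U$ and uniformly bounded above. They tend to $1$ on the nonempty open set $U\cap\{|\zeta|<2c_0\}$. By Harnack's inequality, a subsequence converges locally uniformly on $U$ to a harmonic function, which must be identically $1$. But $u_n(C_1)\ge2$ by \eqref{eq:big}, a contradiction.

Hence, for all large $n$, the tree $T_n$ has a subtree root of modulus greater than $2+c_0\varepsilon_n$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} gives the best possible disk about the origin for every order, with the star as the only extremal connected graph. Our estimates also show that graphs with roots of modulus at least $2$ are close to trees. By \eqref{eq:cyc} and Lemma \ref{lem:local}, such a graph, if it has a cycle and $k$ bridges, satisfies
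\[
\tau(G)\,(3/2)^{n-1-k}\le2n-5 .
\]
In particular, all subtree roots of a connected bridgeless graph lie in the open disk $|z|<2$.

Two finer questions are not settled here. We identified the second extremal graph for odd $n$ only when $n$ is large, and it is natural to ask whether it is $S_{2,n-4}$ for every odd $n\ge7$. Also, when $n$ is odd or $\Delta$ is even, we showed that $M(n,\Delta)$ is at most the largest real zero of $\Psi_{V_{n,\Delta}}$, and we found the order of $M(n,\Delta)-2$ for fixed $\Delta$. We did not determine the extremal graphs in these cases.

\end{document}
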